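\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CH}{\mathcal H}
\newcommand{\CV}{\mathcal V}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\E}{\mathbf E}
\newcommand{\ex}{\mathrm e}
\newcommand{\Chat}{\widehat C}
\newcommand{\vhat}{\widehat v}
\newcommand{\ehat}{\widehat e}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof Of Well-Posedness And Accuracy\\ For The Ensemble Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelly, Law and Stuart gave mean-square error bounds for the fully observed ensemble Kalman filter with a fixed number of particles: at most exponential growth without variance inflation, and accuracy for all time with it. We derive both discrete-time bounds from one deterministic inequality, proved in a line by taking an inner product. The update equation is never solved and no operator norm is estimated. The accuracy bound holds for each realization of the noise, so it needs neither independence nor centring. We also show that the accuracy bound as originally stated is false when the state dimension exceeds the ensemble size. Our version has the smallest noise constant that is valid for all inflation parameters, and it implies the original whenever the dimension is at most the ensemble size. A short proof of the continuous-time theorem is included.
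\end{abstract}

\section{Introduction}

The ensemble Kalman filter (EnKF) estimates the state of a dynamical system by evolving $K$ particles and moving them towards each new observation, by an amount that depends on their empirical covariance. In the perturbed observation version \cite{BLE}, each particle sees its own noisy copy of the data. Kelly, Law and Stuart \cite{KLS} studied this algorithm at fixed $K$, for completely observed dissipative quadratic systems. Their central conclusion is that enough additive variance inflation keeps the mean-square error at the level of the noise for all large times. Without inflation they bound its growth by an exponential, in both discrete and continuous time. Accuracy results for partial observations have since been obtained in \cite{BB,SW,Tak}.

The discrete-time argument of \cite{KLS} solves the update equation and splits the new error into a forecast part and a noise part. It bounds the norms of the two operators acting on these parts, and then removes the cross term by conditioning on the past. The same scheme is used for the transform filter in \cite{TS}. Tong, Majda and Kelly \cite{TMK} treat the cross term by Young's inequality instead. This gives a pathwise estimate for any positive semi-definite covariance, but it keeps the splitting and the operator bounds, and it loses factors $1+\epsilon$ and $1+\epsilon^{-1}$.

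Our purpose is to show that all three steps can be omitted, with no such loss. We pair the update equation with the difference between the updated particle and its datum, and complete a square. The choice of test vector is classical: it is how one proves that the resolvent of a monotone operator is firmly nonexpansive \cite{Min}, \cite[Chapter 23]{BC}. Pathwise accuracy bounds are also known for the 3DVAR filter with bounded noise \cite{Bre}. What we add is the observation that this one test gives both discrete-time theorems of \cite{KLS}.

Section \ref{sec:setup} gives the assumptions and the one estimate on the dynamics that is needed, and section \ref{sec:enkf} defines the filter. Section \ref{sec:disc} contains the basic inequality (Lemma \ref{l:key}), followed by well-posedness (Theorem \ref{t:wp}) and accuracy (Theorem \ref{t:acc}). One correction is unavoidable. The accuracy theorem in \cite[section 4.2]{KLS} has noise constant $2K\gamma^2$, where $\gamma^2$ is the noise variance, and ours has $2d\gamma^2$, where $d$ is the state dimension. For $d\le K$ our bound implies theirs. For $d>K$ theirs is false, and $d$ cannot be lowered (Proposition \ref{p:sharp}). Section \ref{sec:cts} proves the continuous-time theorem with its original constants (Theorem \ref{t:cts}), and section \ref{sec:conc} concludes. References to \cite{KLS} are to the arXiv text, and none of its results is assumed.

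Throughout, $\CH$ is a real separable Hilbert space of dimension $d\le\infty$, with inner product $\ip{\cdot,\cdot}$ and norm $|\cdot|$. For $x=(x^{(1)},\dots,x^{(K)})\in\CH^K$ we write
\[
\bar x=\frac1K\sum_{k=1}^K x^{(k)},\qquad
C(x)=\frac1K\sum_{k=1}^K (x^{(k)}-\bar x)\otimes(x^{(k)}-\bar x).
\]
The operator $C(x)$ is self-adjoint and positive semi-definite. Its rank is at most $K-1$, because the vectors $x^{(k)}-\bar x$ sum to zero.

\section{Set-Up}\label{sec:setup}

\subsection{Signal And Data}

The signal $u$ solves
\begin{equation}\label{e:model}
\frac{du}{dt}=F(u):=f-\CA u-\CB(u,u).
\end{equation}
We fix $h>0$, let $\Psi$ be the solution map over time $h$, and put $u_j=u(jh)$. An observation $y_j$ of $u_j$ is made for each $j\ge1$.

\subsection{Assumptions}

\begin{ass}[Dynamics]\label{a:dyn}
A Banach space $(\CV,\|\cdot\|)$ is continuously embedded in $\CH$. The operator $\CA$ is linear, $\CB$ is symmetric and bilinear, and there are $\lambda,c>0$ with
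\[
\ip{\CA w,w}\ge\lambda\|w\|^2,\qquad \ip{\CB(w,w),w}=0,\qquad
\ip{\CB(z,w),w}\le c\,\|z\|\,\|w\|\,|w|.
\]
Equation \eqref{e:model} is uniquely solvable from each point of $\CH$, and the signal satisfies $\|u(t)\|\le R$ for all $t\ge0$.
\end{ass}

In \cite{KLS} the bound on the signal comes from placing it on the global attractor, which has no other role in the proofs. As there, solutions are understood to be regular enough that the difference $w$ of two of them satisfies $\frac{d}{dt}|w|^2=2\ip{\frac{dw}{dt},w}$.

\begin{ass}[Observations]\label{a:obs}
The data are $y_j=u_j+\gamma\xi_j$ with $\gamma>0$, and particle $k$ receives $y_j^{(k)}=y_j+\gamma\xi_j^{(k)}$. The variables $\xi_j,\xi_j^{(k)}$ are $N(0,I)$, independent of one another and of the initial signal and ensemble.
\end{ass}

When $d=\infty$, a variable $\xi\sim N(0,I)$ is a white noise: its coordinates in an orthonormal basis are independent standard Gaussians. Almost surely it does not lie in $\CH$. However, for an orthogonal projection $P$ of finite rank $r$, the vector $P\xi$ does lie in $\CH$, and $\E|P\xi|^2=r$.

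The dynamics enter only through the following standard energy estimate, which is also the starting point of \cite{KLS}.

\begin{lemma}\label{l:dyn}
Let Assumption \ref{a:dyn} hold and put $b=4(cR)^2/\lambda$. Then, for $u=u(t)$,
\begin{equation}\label{e:onesided}
2\ip{F(u+w)-F(u),w}\le b|w|^2-\lambda\|w\|^2 .
\end{equation}
Consequently, with $\beta=b/2$,
\begin{equation}\label{e:lip}
|\Psi(v)-u_j|\le \ex^{\beta h}|v-u_{j-1}|\qquad(v\in\CH,\ j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We have $F(u+w)-F(u)=-\CA w+2\CB(-u,w)-\CB(w,w)$. Hence the left side of \eqref{e:onesided} is at most $-2\lambda\|w\|^2+4cR\|w\||w|$, and $4cR\|w\||w|\le\lambda\|w\|^2+b|w|^2$. If $u+w$ is a second solution of \eqref{e:model}, then $\ex^{-bt}|w(t)|^2$ is non-increasing by \eqref{e:onesided}, which gives \eqref{e:lip}.
\end{proof}

In discrete time we use only \eqref{e:lip}, so $\beta$ may be any real number for which it holds.

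\section{The Ensemble Kalman Filter}\label{sec:enkf}

\subsection{The Algorithm}

Fix an inflation parameter $\alpha\ge0$; the filter without inflation is the case $\alpha=0$. The initial ensemble $v_0\in\CH^K$ may have any distribution. For $j\ge1$ the prediction step sets
\[
\vhat_j^{(k)}=\Psi(v_{j-1}^{(k)}),\qquad \Chat_j=C(\vhat_j),\qquad
S_j=\gamma^{-2}(\alpha^2I+\Chat_j),
\]
and the analysis step defines $v_j^{(k)}$ by
\begin{equation}\label{e:enkf}
(I+S_j)v_j^{(k)}=\vhat_j^{(k)}+S_jy_j^{(k)} .
\end{equation}

\subsection{The Error Equation}

Fix a particle $k$, and measure its position, its forecast and its datum from the signal:
\[
e_j=v_j^{(k)}-u_j,\qquad \ehat_j=\vhat_j^{(k)}-u_j,\qquad \eta_j=y_j^{(k)}-u_j .
\]
Then \eqref{e:enkf} and \eqref{e:lip} read
\begin{equation}\label{e:err}
e_j=\ehat_j-S_j(e_j-\eta_j),\qquad |\ehat_j|\le\ex^{\beta h}|e_{j-1}| .
\end{equation}
Under Assumption \ref{a:obs}, $\eta_j\sim N(0,2\gamma^2I)$ is independent of $(\ehat_j,\Chat_j)$.

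\section{Discrete-Time Estimates}\label{sec:disc}

Both theorems of this section follow by applying the next inequality to \eqref{e:err}.

\begin{lemma}\label{l:key}
Let $a\ge0$, and let $S:\CH\to\CH$ satisfy $\ip{Sw,w}\ge a|w|^2$ for all $w$. If $e,\ehat,\eta\in\CH$ and $e=\ehat-S(e-\eta)$, then
\[
|e|^2\le\frac{|\ehat\,|^2}{1+2a}+|\eta|^2 .
\]
\end{lemma}

\begin{proof}
Put $w=e-\eta$. Using $e=\ehat-Sw$ and then completing the square,
\[
|e|^2-|\eta|^2=2\ip{e,w}-|w|^2\le2\ip{\ehat,w}-(1+2a)|w|^2\le\frac{|\ehat\,|^2}{1+2a}.\qedhere
\]
\end{proof}

\subsection{Well-Posedness Without Inflation}

\begin{thm}\label{t:wp}
Let Assumptions \ref{a:dyn} and \ref{a:obs} hold, with $\alpha=0$ and $d\le\infty$. Then, for each particle and each $j\ge1$,
\[
\E|e_j|^2\le\ex^{2\beta hj}\,\E|e_0|^2+2(K-1)\gamma^2\sum_{i=0}^{j-1}\ex^{2\beta hi}.
\]
\end{thm}

\begin{proof}
Let $P_j$ be the orthogonal projection onto the range of $\Chat_j$. Since $S_j=S_jP_j$, we may replace $\eta_j$ by $P_j\eta_j$ in \eqref{e:err}. Lemma \ref{l:key} with $a=0$ gives
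\[
|e_j|^2\le\ex^{2\beta h}|e_{j-1}|^2+|P_j\eta_j|^2 .
\]
The projection $P_j$ is independent of $\eta_j$ and has rank at most $K-1$, so $\E|P_j\eta_j|^2\le2(K-1)\gamma^2$. Take expectations and iterate.
\end{proof}

This is the theorem of \cite[section 4.1]{KLS}, with $K-1$ in place of $K$.

\subsection{Accuracy With Inflation}

\begin{thm}\label{t:acc}
Let Assumption \ref{a:dyn} hold, let $\alpha>0$, and put $\theta=\dfrac{\gamma^2}{\gamma^2+\alpha^2}\,\ex^{2\beta h}$. In any dimension, and for any observation errors $\eta_1,\eta_2,\ldots\in\CH$, each particle satisfies
\begin{equation}\label{e:path}
|e_j|^2\le\theta^j|e_0|^2+\sum_{i=1}^j\theta^{j-i}|\eta_i|^2 .
\end{equation}
In particular, under Assumption \ref{a:obs} with $d<\infty$,
\begin{equation}\label{e:acc}
\E|e_j|^2\le\theta^j\,\E|e_0|^2+2d\gamma^2\sum_{i=0}^{j-1}\theta^i,
\end{equation}
and if $\theta<1$ then
\begin{equation}\label{e:lim}
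\limsup_{j\to\infty}\E|e_j|^2\le\frac{2d\gamma^2}{1-\theta}.
\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{l:key} applies to \eqref{e:err} with $a=\alpha^2/\gamma^2$, and gives $|e_j|^2\le\theta|e_{j-1}|^2+|\eta_j|^2$. Iterating proves \eqref{e:path}. The rest follows from $\E|\eta_i|^2=2d\gamma^2$.
\end{proof}

\begin{rmk}\label{r:general}
The proof gives the smaller rate $\gamma^2\ex^{2\beta h}/(\gamma^2+2\alpha^2)$; we have kept the rate $\theta$ of \cite{KLS} for comparison. In \eqref{e:path} the errors may be biased, correlated in time, or dependent on the ensemble. In particular, the bound stated in \cite{KLS} holds, even for $d=\infty$, for any $\CH$-valued errors with $\E|\eta_j|^2\le2K\gamma^2$.
\end{rmk}

\subsection{Sharpness Of The Noise Constant}

The discrete-time proofs are now complete. It remains to explain why we have not proved \eqref{e:acc} and \eqref{e:lim} with $K$ in place of $d$, as stated in \cite[section 4.2]{KLS}. The argument there carries over the rank count from the case $\alpha=0$, but after inflation $S_j$ has full rank. (The dimension of the data likewise appears in the bounds of \cite{Tak} for the partially observed Lorenz '96 model.) The next result shows that no other argument can restore the original constant.

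\begin{prop}\label{p:sharp}
Let Assumptions \ref{a:dyn} and \ref{a:obs} hold, with $\E|e_0|^2<\infty$. For $\alpha>0$ put $g=\alpha^2/(\alpha^2+\gamma^2)$.
\begin{enumerate}
\item[(i)] If $d<\infty$, then $\E|e_j|^2\ge2g^2d\gamma^2$ for all $j\ge1$. Hence, if $d$ is replaced by any $N<d$, both \eqref{e:acc} and \eqref{e:lim} fail for all sufficiently large $\alpha$.
\item[(ii)] If $d=\infty$, then almost surely \eqref{e:enkf} has no solution in $\CH$ at $j=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{e:err}, $e_j=(I+S_j)^{-1}S_j\,(\eta_j+S_j^{-1}\ehat_j)$. The symmetric matrix $(I+S_j)^{-1}S_j$ has all eigenvalues at least $g$, and $\eta_j$ is centred and independent of $S_j^{-1}\ehat_j$. Therefore
\[
\E|e_j|^2\ge g^2\,\E|\eta_j+S_j^{-1}\ehat_j|^2\ge2g^2d\gamma^2 .
\]
As $\alpha\to\infty$ we have $g\to1$ and $\theta\to0$. The lower bound then tends to $2d\gamma^2$, while the proposed upper bounds tend to $2N\gamma^2$.

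(ii) If $e_1\in\CH$, then \eqref{e:err} gives
\[
\alpha^2\eta_1=(\alpha^2+\gamma^2)e_1-\gamma^2\ehat_1+\Chat_1e_1-\Chat_1\eta_1 .
\]
Almost surely the right side lies in $\CH$, since $\Chat_1$ has finite rank and is independent of $\eta_1$, and the left side does not.
\end{proof}

\begin{rmk}
For a concrete case, take $F(u)=-u$ on $\mathbb R^3$, $u\equiv0$, $\beta=0$, $K=2$ and $\alpha^2=99\gamma^2$. Then $2K\gamma^2/(1-\theta)<4.1\gamma^2$, whereas $\E|e_j|^2>5.8\gamma^2$ for every $j\ge1$.
\end{rmk}

\begin{rmk}
For every $\alpha$ and every finite $d$, the original bound becomes true once the unavoidable term $2g^2d\gamma^2$ is added to its noise constant. Indeed, with $P_j$ the orthogonal projection onto the range of $\Chat_j$, equation \eqref{e:err} can be rearranged as
\[
e_j=z_j-(\alpha^2+\gamma^2)^{-1}\Chat_j(e_j-P_j\eta_j),\qquad z_j=(1-g)\ehat_j+g\eta_j .
\]
Lemma \ref{l:key} with $a=0$ gives $|e_j|^2\le|z_j|^2+|P_j\eta_j|^2$. Since $\eta_j$ is centred and independent of $(\ehat_j,P_j)$,
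\[
\E|e_j|^2\le(1-g)\,\theta\,\E|e_{j-1}|^2+2(K-1+g^2d)\gamma^2 .
\]
Thus \eqref{e:acc} and \eqref{e:lim} also hold with $K-1+g^2d$ in place of $d$.
\end{rmk}

\section{Continuous-Time Estimates}\label{sec:cts}

The continuous-time filter of \cite{KLS} is the system
\begin{equation}\label{e:sde}
dv^{(k)}=F(v^{(k)})\,dt-\gamma^{-2}C(v)(v^{(k)}-u)\,dt+\gamma^{-1}C(v)\,(dW^{(k)}+dB),
\end{equation}
where $W^{(1)},\dots,W^{(K)},B$ are independent cylindrical Wiener processes, independent of the initial data. As in \cite[section 6]{KLS}, we assume that we are given a strong solution, so that It\^o's formula \cite[Theorem 4.17]{DZ} applies to the errors $e^{(k)}=v^{(k)}-u$. That is, each $e^{(k)}$ is a continuous adapted process in $\CH$ of the form $de=p\,dt+Q\,d\mathcal W$, with $\mathcal W$ a cylindrical Wiener process and $\int_0^T(|p|+\|Q\|_{HS}^2)\,dt<\infty$ almost surely for each $T$. The formula then states that
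\[
d|e|^2=\bigl(2\ip{e,p}+\|Q\|_{HS}^2\bigr)\,dt+2\ip{e,Q\,d\mathcal W},
\]
where the last term is the differential of a continuous local martingale.

The cancellation \eqref{e:var} below is the one found in \cite{KLS}. We read it off from the definition of the covariance, and use an integrating factor to obtain the two estimates of that paper together.

\begin{thm}\label{t:cts}
Let Assumption \ref{a:dyn} hold and let $v$ be a strong solution of \eqref{e:sde}. Put
\[
X=\frac1K\sum_{k=1}^K|e^{(k)}|^2,\qquad Y=\frac1K\sum_{k=1}^K\|e^{(k)}\|^2 .
\]
Then, for all $t\ge0$,
\[
\E X(t)+\lambda\int_0^t\E Y(s)\,ds\le\exp\Bigl(\frac{4(cR)^2t}{\lambda}\Bigr)\,\E X(0).
\]
\end{thm}

\begin{proof}
We may assume that $\E X(0)<\infty$. Write $C=C(v)=C(e)$. A variance is at most the corresponding second moment, so
\begin{equation}\label{e:var}
\tr(C^2)=\frac1K\sum_{k=1}^K\ip{e^{(k)}-\bar e,\,C(e^{(k)}-\bar e)}\le\frac1K\sum_{k=1}^K\ip{e^{(k)},Ce^{(k)}} .
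\end{equation}
By It\^o's formula, the drift of $|e^{(k)}|^2$ is
\[
2\ip{F(v^{(k)})-F(u),e^{(k)}}+2\gamma^{-2}\bigl(\tr(C^2)-\ip{e^{(k)},Ce^{(k)}}\bigr).
\]
By \eqref{e:onesided} and \eqref{e:var}, the drift of $X$ is therefore at most $bX-\lambda Y$. Hence
\[
\ex^{-bt}X(t)+\lambda\int_0^t\ex^{-bs}Y(s)\,ds\le X(0)+M(t)
\]
for a continuous local martingale $M$ with $M(0)=0$. The right side is a non-negative local martingale, so by Fatou's lemma its mean is at most $\E X(0)$. Take expectations, multiply by $\ex^{bt}$, and use $\ex^{b(t-s)}\ge1$.
\end{proof}

Keeping one term on the left at a time gives the two inequalities in the theorem of \cite[section 6]{KLS}.

\section{Conclusions}\label{sec:conc}

For the completely observed EnKF, the squared error after an analysis step is at most the squared forecast error, reduced by a factor that depends on the inflation, plus the squared observation error. This holds for every realization and uses only the positivity of the covariance. Well-posedness and accuracy in discrete time follow by iteration, and probability is needed only to compute the mean square of the noise. That computation involves at most $K-1$ directions without inflation, and all $d$ directions with it.

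The argument relies on complete observations. For a general observation operator $H$ the operator $S_j$ is replaced by $S_jH^*H$, whose quadratic form can take negative values. Lemma \ref{l:key} then no longer applies, and further information about the dynamics is used, as in \cite{BB,SW,Tak}.

\end{document}
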